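\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sE}{{\sf E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Radiation from Overlapping BPS Dyons:\\
Effective Field Theory on the Full Moduli Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the moduli-space dynamics of $N$ BPS monopoles, whose cores may
overlap, to the massless photon and Higgs fields of SU(2) Yang-Mills-Higgs
theory. A slow-motion expansion of the field equations gives the leading value
of every electric, magnetic and scalar multipole coupling. For any $N$ and any
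geodesic, the leading radiated power is proportional to the sum of the squares
of nine components of the Riemann tensor of the moduli space. It contains a
scalar $s$-wave of the same order as the quadrupole radiation. For two
monopoles we evaluate the power on all geodesics, including those with charge
exchange, and show that every relative motion radiates. The leading radiation
is also found for any maximally broken gauge group.
\end{abstract}

\maketitle

\section{Introduction}

Magnetic monopoles in the Bogomol'nyi-Prasad-Sommerfield (BPS) limit exert no
static forces on each other, and the static solutions of charge $N$ form a
$4N$-dimensional moduli space $\cM_N$. Manton~\cite{manton} proposed that slow
motion follows the geodesics of $\cM_N$. Atiyah and Hitchin~\cite{ah} found the
metric for $N=2$, and Stuart~\cite{stuart} justified the approximation
analytically. Its best-known prediction, right-angle scattering, has recently
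been seen in simulations of the field equations~\cite{sim}.

The photon and the Higgs particle are massless in this limit, so a complete
low-energy theory must contain them as well. Bak, Lee and Lee~\cite{bll}
extracted such a theory from the field equations. It treats each dyon as a
point source with electric, magnetic and dilaton charges, and it applies when
the separations are large compared with the core size. When identical
monopoles overlap they have neither individual positions nor individual
electric charges. The coupling of this regime to radiation was left as the
first open problem of Ref.~\cite{bll}.

The results we know of in this regime concern special cases. Manton and
Samols~\cite{ms} estimated the quadrupole radiation in the head-on collision of
two monopoles, and found an energy loss of fifth order in the velocity.
Irwin~\cite{irwin} treated dipole radiation in SU(3), for charge $(1,1)$ and
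for one geodesic of charge $(2,1)$. Here we treat all $N$ and all geodesics,
and neither the multimonopole fields nor the metric need be known explicitly.

The method is suggested by a single point monopole of charge $g$ and
acceleration ${\bf a}$. Let $\cB_k$ be the magnetic field and
$\cH_k=-\partial_k\varphi$ the Higgs field strength. In the wave zone the first
is transverse, the second is longitudinal, and their sum is
\begin{equation}
\cB_k+\cH_k\simeq-\frac{g\,a_k}{4\pi r}.
\end{equation}
This one vector carries both photon polarizations and the Higgs wave, and its
square is the energy flux. It also measures the failure of the Bogomol'nyi
equation. For an isolated cluster the center does not accelerate, and we need
the next term in the multipole expansion of $\cB_k+\cH_k$.

That term is fixed by the rotational symmetry of $\cM_N$. Let $z(t)$ be a
geodesic and let $\frac12\ip{\dot z}{\dot z}$ be the kinetic energy. Let $J_k$
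be the three complex structures, $\xi_i$ the Killing vectors of spatial
rotations, and $R$ the Riemann tensor. Define
\begin{equation}
\cR_{ik}=\ip{R(\xi_i,\dot z)\dot z}{J_k\dot z}. \label{Rdef}
\end{equation}
We shall show that, to leading order in the velocity, the wave emitted in the
direction ${\bf n}$ and the total power are
\begin{equation}
\boxed{\ \cB_k+\cH_k=-\frac{n_i\cR_{ik}(t-r)}{4\pi f r},\qquad
\cP=\frac{1}{12\pi f^2}\,\cR_{ik}\cR_{ik}\ } \label{main}
\end{equation}
where $f$ is the Higgs expectation value. The traceless symmetric part of
$\cR_{ik}$ gives the magnetic and scalar quadrupole radiation, and the
antisymmetric part gives the electric dipole radiation. The trace gives a
scalar $s$-wave. This last part cannot be read off from the static solutions,
which all have the same dilaton charge.

Section II derives identities for the zero modes of a static multimonopole. In
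Sec.~III we use them in the time-dependent field equations and obtain
(\ref{main}). Section IV gives the effective action and applies the result to
two monopoles. Larger gauge groups are treated in Sec.~V, and Sec.~VI contains
a discussion. The appendices compare our formulas with the point-dyon theory
and with the earlier head-on estimate.

Several ingredients are borrowed. The matching of a slowly moving core to
Abelian waves is due to Manton and Samols~\cite{ms}. The failure of the
Bogomol'nyi equation is used as the basic variable, for one dyon, in
Ref.~\cite{bll} and the earlier papers cited there. The static long-range
field was found by Hurtubise~\cite{hurtubise} and expanded in multipoles by
Harland and Nogradi~\cite{hn}. As far as we know, Eq.~(\ref{main}), the
electric moments (\ref{PL}), the dilaton charge (\ref{gs}) and the resulting
action are new. As in Ref.~\cite{bll}, we solve the field equations order by
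order in a small parameter and do not prove bounds on the remainders.

\section{Static Multimonopoles and Their Zero Modes}

We use the signature $(-+++)$ and the Lagrangian density
\begin{equation}
{\cal L}=-\tfrac14G^{\mu\nu}\cdot G_{\mu\nu}-\tfrac12D_\mu\phi\cdot D^\mu\phi ,
\end{equation}
with $|\phi|\to f$ at infinity and vector boson mass $m_v=ef$. A centered dot
denotes the isospin product, $[u,w]^a=\epsilon_{abc}u^bw^c$, and
$D_\mu=\partial_\mu+e[A_\mu,\ ]$. Put $D_4=e[\phi,\ ]$ and
\begin{equation}
E_i=G^{0i},\quad B_i=\tfrac12\epsilon_{ijk}G_{jk},\quad \Pi=D_0\phi,\quad
b_i=B_i-D_i\phi .
\end{equation}
The field equations are $D_iE_i=D_4\Pi$, $D_0\Pi=D_iD_i\phi$ and
$D_0E_k=\epsilon_{kij}D_iB_j+D_4D_k\phi$. Since $D_iB_i=0$ and
$\epsilon_{kij}D_iD_j\phi=-D_4B_k$, the last two become
\begin{equation}
D_0\Pi=-D_ib_i,\qquad D_0E_k=\epsilon_{kij}D_ib_j-D_4b_k. \label{eom}
\end{equation}
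The remaining Bianchi identities give
$D_0b_k=-\epsilon_{kij}D_iE_j-D_k\Pi-D_4E_k$. With quaternion units obeying
$\tau_i\tau_j=-\delta_{ij}+\epsilon_{ijk}\tau_k$, this relation and the Gauss
law combine into
\begin{equation}
\cD\Psi=-\tau_kD_0b_k,\qquad \cD=D_4+\tau_kD_k,\qquad \Psi=\Pi+\tau_kE_k .
\end{equation}

Static monopoles satisfy $b_i=0$. They have magnetic charge $g=4\pi N/e$ and
mass $M=fg$. We use the following known facts about
them~\cite{ah,wy,hurtubise,hn}.

(a) A tangent vector $v$ of $\cM_N$ is represented by a square-integrable
solution $\Psi(v)$ of $\cD\Psi=0$. The metric is
$\ip vw=\int d^3x\,[\Pi(v)\cdot\Pi(w)+E_i(v)\cdot E_i(w)]$. Along a path, the
Levi-Civita derivative $\nabla_tv$ is the projection of $D_0\Psi(v)$ on the
zero modes. The operators defined by $\Psi(J_kv)=-\Psi(v)\tau_k$ are
covariantly constant, and
\begin{gather}
J_iJ_j=-\delta_{ij}+\epsilon_{ijk}J_k, \label{quat}\\
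\Pi(J_kv)=E_k(v),\qquad
E_i(J_kv)=-\delta_{ik}\Pi(v)+\epsilon_{ikl}E_l(v). \label{J}
\end{gather}
The total electric charge is $q(v)=\ip\kappa v$, where $\kappa$ generates the
unbroken U(1). The vector $\kappa$ lies along the flat factor
${\mathbb R}^3\times S^1$ of $\cM_N$ and is covariantly constant.

(b) At large $r$, the components of $B_i$ and $\Psi(v)$ orthogonal to
$\hat\phi=\phi/|\phi|$ decay exponentially. Up to such terms $|\phi|$ is a
harmonic function depending smoothly on the moduli,
\begin{equation}
\Phi({\bf x};z)=f-\frac1{4\pi}\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\,
Q_L(z)\,\partial_L\frac1r . \label{tail}
\end{equation}
Here $L=i_1\cdots i_\ell$, the tensors $Q_L$ are symmetric and traceless, and
the $\ell=0$ coefficient is $g$. The $Q_L$ are known polynomials in the
coefficients of the spectral curve~\cite{hn}.

We first find the electric moments of a zero mode. Write $\partial_v$ for the
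derivative along $v$ on $\cM_N$, and let $\cE_k=\hat\phi\cdot E_k$. Since
$\hat\phi\cdot\Pi(v)=\partial_v|\phi|$, Eq.~(\ref{J}) gives, outside the cores,
\begin{equation}
\hat\phi\cdot\Pi(v)=\partial_v\Phi,\qquad \cE_k(v)=\partial_{J_kv}\Phi .
\label{Etail}
\end{equation}
The field $\cE_k$ is harmonic and divergence-free there. Hence $x_k\cE_k$ is
harmonic, and we define the electric moments by
\begin{equation}
x_k\cE_k=\frac1{4\pi}\sum_{\ell\ge0}(\ell+1)\frac{(-1)^\ell}{\ell!}\,
P_L(v)\,\partial_L\frac1r , \label{Pdef}
\end{equation}
the $\ell=0$ moment being $q$. Compare the terms of order $r^{-\ell-1}$ in
(\ref{Etail}) and (\ref{Pdef}). We have
$(-1)^\ell\partial_Lr^{-1}=(2\ell-1)!!\,n_{\langle L\rangle}r^{-\ell-1}$, where
${\bf n}={\bf x}/r$ and angular brackets on indices denote the symmetric
traceless part. The part of $n_kn_jn_LQ_{jL}$ that is a spherical harmonic of
degree $\ell$ is $\frac{\ell+1}{2\ell+3}Q_{kL}n_L$. Therefore
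\begin{equation}
P_L(v)=-\frac{2\ell+1}{(\ell+1)(2\ell+3)}\;\partial_{J_kv}Q_{kL}. \label{PL}
\end{equation}
For $\ell=0$ the comparison says that $n_kn_j\partial_{J_kv}Q_j=-q(v)$ for
every ${\bf n}$. Taking ${\bf n}$ along the $k$th axis and replacing $v$ by
$J_kv$, we get
\begin{equation}
\partial_vQ_k=q(J_kv)=\ip\kappa{J_kv}. \label{dipole}
\end{equation}

The key to our calculation is the analogue of (\ref{dipole}) for the next
moments. Introduce the densities
\begin{equation}
\rho(v)=E_i\cdot B_i,\qquad
t_k(v)=\epsilon_{kij}E_i\cdot B_j-\Pi\cdot B_k=\rho(J_kv).
\end{equation}
The last equality follows from (\ref{J}), and $t_k$ is the momentum density
$T^{0k}$. Define
\begin{equation}
d_i(v)=\int d^3x\,x_i\rho,\qquad N_{ik}(v)=\int d^3x\,x_it_k=d_i(J_kv),\qquad
L_i=\epsilon_{ijk}N_{jk}.
\end{equation}
All volume integrals are limits over balls $r\le r_0$. By (\ref{tail}) and
(\ref{Etail}), $\rho$ and $t_k$ equal $r^{-4}$ times an even function of
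${\bf n}$, plus $O(r^{-5})$, so these limits exist. The angular momentum is the
Noether charge of rotations,\footnote{A rigid rotation with velocity field
$U_k=\epsilon_{kij}x_j$ has $\Pi=-U_kB_k$ and $E_j=-\epsilon_{jkl}U_kB_l$, plus
a gauge term. The first part has overlap $\int U_kt_k=L_i$ with $\Psi(v)$. The
gauge parameter tends to a multiple of $n_i\hat\phi$. Its overlap is a surface
integral against the radial field $q/4\pi r^2$, and vanishes.}
$L_i(v)=\ip{\xi_i}v$. We claim that
\begin{gather}
\ip{\xi_i}{J_kv}=\tfrac23\delta_{ik}N_{jj}-\tfrac12f\,\partial_vQ_{ik}
+\epsilon_{ikj}\,(fP_j+L_j), \label{W}\\
\int d^3x\,\phi\cdot\Pi(v)=\tfrac13N_{jj}. \label{vol}
\end{gather}

To prove these relations, put $Y=\phi\cdot\Pi(v)=\frac12\partial_v|\phi|^2$.
The static energy density is $\frac12\nabla^2|\phi|^2$, so energy conservation
to first order in $v$ reads $\nabla^2Y=-\partial_kt_k$. For a polynomial $h$,
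Green's identity then gives
\begin{equation}
\int d^3x\,t_k\partial_kh-\oint dS_k\,h\,t_k
=\int d^3x\,Y\nabla^2h+\oint dS\,(h\,\partial_rY-Y\partial_rh). \label{green}
\end{equation}
On the sphere $Y=f\partial_v\Phi+(\Phi-f)\partial_v\Phi$. The first term has
zero angular mean. The second is $r^{-3}$ times an odd function, plus
$O(r^{-4})$.

For $h=r^2-r_0^2$ all surface terms therefore vanish as $r_0\to\infty$, and we
obtain (\ref{vol}). For $h=x_{\langle i}x_{j\rangle}$ the surface term on the
left vanishes by parity, and on the right only the $\ell=2$ part of
$f\partial_v\Phi$ survives. This gives
\begin{equation}
f\,\partial_vQ_{ij}=N_{ij}+N_{ji}-\tfrac23\delta_{ij}N_{ll}. \label{quad}
\end{equation}
Next, Eq.~(\ref{quat}) implies
\[
N_{kj}(J_kv)=-d_j+L_j,\qquad N_{jk}(J_kv)=-3d_j,\qquad N_{ll}(J_jv)=-d_j-L_j .
\]
Inserting (\ref{quad}) in (\ref{PL}) with $\ell=1$, we find
\begin{equation}
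fP_j=-\tfrac3{10}\left(-\tfrac{10}3d_j+\tfrac53L_j\right)=d_j-\tfrac12L_j .
\label{edip}
\end{equation}
Finally,
\begin{equation}
\ip{\xi_i}{J_kv}=\epsilon_{ijl}\,d_j(J_lJ_kv)
=\epsilon_{ikj}d_j+\delta_{ik}N_{jj}-N_{ki}. \label{Wraw}
\end{equation}
Write $N_{ki}=\frac13\delta_{ik}N_{jj}+N_{\langle ik\rangle}
-\frac12\epsilon_{ikj}L_j$ and use (\ref{quad}) and (\ref{edip}). The result is
(\ref{W}).

\section{Slowly Varying Solutions of the Field Equations}

\subsection{The slow-motion expansion}

Let $\ve\ll1$ be the typical velocity. We consider motion in an arbitrary fixed
bounded region of $\cM_N$. At fixed ${\bf x}$ the fields are expanded in powers
of $\ve$, with coefficients depending on $\ve t$:
\begin{equation}
(A_i,\phi)=(\bar A_i,\bar\phi)({\bf x};z(t))+O(\ve^2),\qquad A_0=O(\ve).
\end{equation}
The bar denotes the static solution. A correction of order $\ve$ would be a
zero mode and has been absorbed in $z(t)$. Then $b_i=O(\ve^2)$, and the Gauss
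law fixes $A_0$ so that
\begin{equation}
\Psi=\Psi(\dot z)+O(\ve^3). \label{Psi}
\end{equation}

We impose two boundary conditions. The massive fields, which cannot propagate
at these frequencies, decay exponentially outside the cluster. The massless
fields contain no incoming waves.

Outside the cluster, $\cE_k$, $\cB_k=\hat\phi\cdot B_k$ and $\varphi=|\phi|-f$
then obey the free Maxwell and wave equations. Each Cartesian component of
$\beta_k\equiv\hat\phi\cdot b_k=\cB_k+\cH_k$ is an outgoing wave,
\begin{equation}
\beta_k=\frac1{4\pi}\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\,
\partial_L\frac{C_{Lk}(t-r)}r , \label{outgoing}
\end{equation}
with $C_{Lk}$ symmetric and traceless in $L$. All the $C_{Lk}$ are $O(\ve^2)$,
because $b_k$ is. Expanding (\ref{outgoing}) at fixed $r$ gives
\begin{equation}
\beta_k=\frac1{4\pi}\left[-\dot C_k+\frac{C_k}r+\frac{n_iC_{ik}}{r^2}
+O(r^{-3})\right]+O(\ve^4). \label{near}
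\end{equation}
In the wave zone the same expression becomes
\begin{equation}
\beta_k\simeq\frac1{4\pi r}\left[C_k+n_i\dot C_{ik}+O(\ve^4)\right]_{t-r}.
\label{far}
\end{equation}
To find the radiation at order $\ve^3$ we thus need $C_k$ through order $\ve^3$
and $C_{ik}$ at order $\ve^2$.

\subsection{Determination of the moments}

We shall establish that
\begin{equation}
\nabla_t\dot z=O(\ve^4),\qquad C_k=O(\ve^4), \label{geo}
\end{equation}
and that, at order $\ve^2$,
\begin{equation}
fC_{ik}=\ip{\nabla_{\dot z}\xi_i}{J_k\dot z}
-\tfrac12\delta_{ik}\ip{\dot z}{\dot z}. \label{C}
\end{equation}

First project (\ref{eom}) on a zero mode $\Psi(w)$ and integrate by parts. The
volume term is the product of $b_k$ with the imaginary part of $\cD\Psi(w)$,
and both factors are $O(\ve^2)$. Hence
\begin{equation}
\ip w{\nabla_t\dot z}=\lim_{r_0\to\infty}\oint dS_i
\left[-\beta_i\,\partial_w\Phi+\epsilon_{ijk}\beta_j\cE_k(w)\right]+O(\ve^4).
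\label{proj}
\end{equation}
The zero mode is $O(r^{-2})$, so the surface term vanishes at any order at
which $\beta_k$ decays. By (\ref{near}) this holds at order $\ve^2$. Thus
$\nabla_t\dot z=O(\ve^3)$.

Outside the cluster, Eqs.~(\ref{eom}) read $\partial_k\beta_k=-\ddot\varphi$
and $\epsilon_{kij}\partial_i\beta_j=\dot\cE_k$. Contract the second with
$x_k$, and insert (\ref{near}), (\ref{Psi}), (\ref{tail}) and (\ref{Pdef}).
Apart from $\dot q=0$, the leading powers of $r$ give
\[
-\frac{n_kC_k}{r^2}-\frac{3n_in_kC_{\langle ik\rangle}}{r^3}
=\frac{n_k\ddot Q_k}{r^2}+\frac{3n_in_k\ddot Q_{ik}}{2r^3},\qquad
n_j\epsilon_{jik}C_{ik}=2n_j\dot P_j .
\]
Up to terms of order $\ve^4$ we therefore have
\begin{equation}
C_k=-\ddot Q_k,\qquad
C_{ik}=\tfrac13\delta_{ik}C_{jj}-\tfrac12\ddot Q_{ik}+\epsilon_{ikj}\dot P_j .
\label{Cparts}
\end{equation}
Since $\kappa$ and $J_k$ are covariantly constant, Eq.~(\ref{dipole}) gives
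$C_k=-\ip\kappa{J_k\nabla_t\dot z}+O(\ve^4)$, which is $O(\ve^3)$. The constant
term in (\ref{near}) is then $O(\ve^4)$, so $\beta_k$ decays at order $\ve^3$
as well. A second use of (\ref{proj}) gives $\nabla_t\dot z=O(\ve^4)$, and
hence $C_k=O(\ve^4)$. This is (\ref{geo}).

The exterior equations leave the trace $C_{jj}$ undetermined. It depends on
the $O(\ve^2)$ deformation of the cores, which we eliminate by a virial
argument. The first equation of (\ref{eom}) gives
\begin{equation}
\partial_i(\phi\cdot b_i)=B_i\cdot b_i+\Pi\cdot\Pi-\partial_t(\phi\cdot\Pi)
+O(\ve^4).
\end{equation}
The same unknown $B_i\cdot b_i$ occurs in the trace of the stress tensor,
\begin{align}
T^{ii}&=\tfrac12E_i\cdot E_i+\tfrac32\Pi\cdot\Pi
+\tfrac12(B_i\cdot B_i-D_i\phi\cdot D_i\phi)\nonumber\\
&=\tfrac12E_i\cdot E_i+\tfrac32\Pi\cdot\Pi+B_i\cdot b_i+O(\ve^4).
\end{align}
At order $\ve^2$ it follows that
\begin{equation}
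\partial_i(\phi\cdot b_i)=T^{ii}-\tfrac12(E_i\cdot E_i+\Pi\cdot\Pi)
-\partial_t(\phi\cdot\Pi). \label{virial}
\end{equation}
The stress $T^{ij}$ vanishes for a static BPS solution. At order $\ve^2$ it
consists of products $\Psi\Psi$ and $Bb$, which are $O(r^{-4})$ because $C_k$
vanishes at this order. Momentum conservation thus gives
$\int d^3x\,T^{ii}=\dot N_{jj}$, with no surface term. Integrating
(\ref{virial}), and using (\ref{near}) and (\ref{vol}), we obtain
\begin{equation}
\tfrac13fC_{jj}=\tfrac23\dot N_{jj}-\tfrac12\ip{\dot z}{\dot z}. \label{trace}
\end{equation}

Now set $v=\dot z$ in (\ref{W}) and differentiate along the geodesic. The left
side gives $\ip{\nabla_{\dot z}\xi_i}{J_k\dot z}$, and $\dot L_j=0$. Comparison
with (\ref{Cparts}) and (\ref{trace}) gives (\ref{C}).\footnote{Up to
normalization, $\nabla\xi_i-\frac12J_i$ is the hyperholomorphic two-form that
Haydys and Hitchin attach to a rotating circle action~\cite{hh}. We do not use
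this fact.}

The flux of $\beta_k$ through a sphere in the near zone is $\frac13C_{jj}$. It
is also the difference between the magnetic charge and the dilaton charge
$g_s=\oint dS_i\,\partial_i|\phi|$. Through order $\ve^2$, then,
\begin{equation}
fg_s=M+\tfrac12\ip{\dot z}{\dot z}
-\tfrac13\ip{\nabla_{\dot z}\xi_j}{J_j\dot z}. \label{gs}
\end{equation}
This extends the static relation $fg_s=M$ of Ref.~\cite{bll}. The last term is
not conserved.

\subsection{Radiation fields}

A Killing vector obeys the Jacobi equation
$\nabla_t^2\xi_i=-R(\xi_i,\dot z)\dot z$ along a geodesic, and $J_k\dot z$ is
parallel. Differentiating (\ref{C}) gives
\begin{equation}
f\dot C_{ik}=-\cR_{ik}.
\end{equation}
With (\ref{far}) and (\ref{geo}), this is the waveform in (\ref{main}).

In the wave zone $\cB_k$ is transverse, $\cH_k=n_k\dot\varphi$ is longitudinal,
and the energy flux is $\cB_k\cB_k+\dot\varphi^2=\beta_k\beta_k$. Hence
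\begin{equation}
\frac{d\cP}{d\Omega}=\frac{n_in_j\cR_{ik}\cR_{jk}}{16\pi^2f^2},\qquad
\left(\frac{d\cP}{d\Omega}\right)_{\rm Higgs}
=\frac{(n_in_k\cR_{ik})^2}{16\pi^2f^2},
\end{equation}
and photons carry the difference. The angular integral gives the power in
(\ref{main}). It is of order $\ve^6$, and the omitted terms are $O(\ve^7)$. By
(\ref{Cparts}), its multipole decomposition is
\begin{equation}
\cP=\frac1{12\pi}\left(3\dot g_s^2+2\ddot P_j\ddot P_j
+\tfrac14\dddot Q_{ik}\dddot Q_{ik}\right). \label{split}
\end{equation}

\section{Effective Theory for Overlapping BPS Dyons}

\subsection{The low-energy action}

The variables of the effective theory are the point $z(t)\in\cM_N$ and the
massless fields. Let $S_0$ be the free Maxwell and scalar action, in the
duality-symmetric form used in Ref.~\cite{bll}, and let $\tilde A^\mu$ be the
dual potential. For wavelengths long compared with the cluster, and to first
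order in the couplings to the massless fields, the action is
$S_{\rm eff}=S_0+\int dt\,L_{\rm eff}$ with
\begin{align}
L_{\rm eff}={}&-M+\tfrac12\ip{\dot z}{\dot z}-g_s(z,\dot z)\,\varphi
-q(\dot z)A^0-g\tilde A^0\nonumber\\
&+\sum_{\ell\ge0}\frac1{(\ell+1)!}\left[Q_{kL}(z)\,\partial_L(\cB_k+\cH_k)
+P_{kL}(\dot z)\,\partial_L\cE_k\right]. \label{action}
\end{align}
The fields are evaluated at the origin. The couplings $Q_L$, $P_L$ and $g_s$
are given by (\ref{tail}), (\ref{PL}) and (\ref{gs}), and are smooth on all of
$\cM_N$.

We verify (\ref{action}) by the usual matching of a multipole
action~\cite{ross}. Its field equations imply
\[
\partial^2\varphi=\sum_\ell\frac{(-1)^\ell}{\ell!}Q_L\partial_L\delta^3({\bf x}),
\qquad
\partial^2(x_k\cE_k)=-\sum_\ell(\ell+1)\frac{(-1)^\ell}{\ell!}
P_L\partial_L\delta^3({\bf x}),
\]
where the $\ell=0$ coefficient in the first sum is $g_s$. The equation for
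$x_k\cB_k$ is the second one with $Q_L$ in place of $P_L$. In the near zone the
retarded solutions reduce to the exterior fields found above. These three
functions determine an outgoing solution. Thus (\ref{action}) reproduces every
multipole of the field at leading order, and the dilaton charge through order
$\ve^2$. The matching fixes the linear couplings up to terms that vanish on
geodesics, and such terms can be removed by redefining $z$.

The force law can also be checked directly. Place a cluster at rest in a weak
static external field $\cB_k+\cH_k=-\partial_k\chi$, with $\chi$ a harmonic
polynomial. Only this external part of $\beta_k$ contributes to (\ref{proj}).
The zero-mode equation gives
$\epsilon_{ijk}\partial_j\cE_k(w)=-\partial_i\partial_w\Phi$, and an
integration by parts on the sphere yields
\begin{equation}
\ip w{\nabla_t\dot z}=\oint dS\,(\partial_w\Phi\,\partial_r\chi
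-\chi\,\partial_r\partial_w\Phi)
=-\partial_w\sum_\ell\frac1{\ell!}Q_L\,\partial_L\chi(0).
\end{equation}
This agrees with (\ref{action}) for all multipoles.

The action also gives the leading radiation reaction. The half-retarded minus
half-advanced self-field has, at the origin,
\[
\varphi=\frac{\dot g_s}{4\pi},\qquad \cE_k=\frac{\dddot P_k}{6\pi},\qquad
\partial_{\langle i}\beta_{k\rangle}=-\frac1{24\pi}\frac{d^5Q_{ik}}{dt^5},
\]
together with a uniform $\beta_k$ that acts only on the center. Insert these in
(\ref{action}) as prescribed functions of time, and integrate by parts using
(\ref{Cparts}). Up to a redefinition of $z$, the dissipative term is
\begin{equation}
\delta L=-\frac1{12\pi}\,C_{ik}(z,\dot z)\,\Gamma_{ik}(t),
\end{equation}
where $\Gamma_{ik}=\dot C_{ik}$ is substituted after the variation. The energy
then changes at the rate $C_{ik}\ddot C_{ik}/12\pi$, which equals $-\cP$ up to
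a total derivative.

\subsection{Two monopoles}

The flat factor of $\cM_2$ does not contribute to (\ref{Rdef}). The relative
motion has the Atiyah-Hitchin metric~\cite{ah,gm}
\begin{equation}
\mu\left(ds^2+a_1^2\sigma_1^2+a_2^2\sigma_2^2+a_3^2\sigma_3^2\right),\qquad
a_1'=\frac{a_1^2-(a_2-a_3)^2}{2a_2a_3}\quad\hbox{and cyclic}. \label{AH}
\end{equation}
Here $\mu=2\pi f/e$ is the reduced mass, the $\sigma_i$ are the invariant forms
on SO(3), and a prime means $d/ds$. Let $\sK$ and $\sE$ be the complete
elliptic integrals of modulus $\sin\alpha$, and put $\varrho=2\sK$. With
lengths in units of $1/m_v$,
\begin{equation}
a_2a_3=-4\sK\sE,\quad a_3a_1=-4\sK(\sE-\sK\cos^2\alpha),\quad
a_1a_2=4\sK(\sK-\sE), \label{ell}
\end{equation}
where $a_3<0\le a_1<a_2$ and $ds=a_2\,d\varrho/\varrho$. The toroidal monopole
is at $s=0$, $\varrho=\pi$. For large $\varrho$ this variable is the
separation.

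Let $(u_0,u_1,u_2,u_3)$ be the components of the velocity in the coframe
$e^0=ds$, $e^i=a_i\sigma_i$. Their squares add up to the constant $u^2$. The
relative electric charge is proportional to $a_3u_3$ and need not be conserved.
On every geodesic the power is
\begin{equation}
\cP=\frac{\pi u^4}{3e^2}\sum_{\rm cyclic}\lambda_1^2
\left(a_1^2u_0^2+a_2^2u_3^2+a_3^2u_2^2\right), \label{two}
\end{equation}
where, by differentiation of (\ref{AH}),
\begin{equation}
\lambda_1\equiv-\frac{a_1''}{a_1}=\frac{y_1-y_2y_3}{2a_2a_3}
\quad\hbox{and cyclic},\qquad y_i=1-2a_i'. \label{lambda}
\end{equation}

To derive (\ref{two}), use the metric without the factor $\mu$, and denote it
by round brackets. In four dimensions $\dot z$ and the $J_k\dot z$ form an
orthogonal basis, and $R(\xi_i,\dot z)\dot z$ is orthogonal to $\dot z$. Hence
\[
\cR_{ik}\cR_{ik}=\mu^2u^2\sum_i|R(\xi_i,\dot z)\dot z|^2 .
\]
The curvature of a hyperk\"ahler four-manifold is a traceless symmetric form on
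the two-forms of one duality. A basis for these is
$e^0\wedge e^1\pm e^2\wedge e^3$ and its cyclic images. Call the corresponding
endomorphisms $\bar J_l$. The half-turns about the body axes force the
curvature to be diagonal in this basis. Its eigenvalues are then the radial
sectional curvatures $\lambda_l$ (see also Ref.~\cite{tw}), so that
\begin{equation}
R(\xi,\dot z)\dot z=\sum_l\lambda_l\,(\xi,\bar J_l\dot z)\,\bar J_l\dot z,
\qquad \lambda_1+\lambda_2+\lambda_3=0 .
\end{equation}
The sum over $i$ can be taken along the body axes, where the only component of
$\xi_i$ is $e^i(\xi_i)=\pm a_i$. Then
$\sum_i(\xi_i,\bar J_1\dot z)^2=a_1^2u_0^2+a_2^2u_3^2+a_3^2u_2^2$, and
(\ref{two}) follows.

It follows that {\it $\cP>0$ at every point whenever $u\ne0$}. Indeed,
$a_3<0\le a_1<a_2$ implies $a_1'>1$, so $y_1<-1$. Suppose that all the
$\lambda_l$ vanish at some $s>0$. Then (\ref{lambda}) gives $y_2y_3=y_1\neq0$
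and $y_2=y_1^2y_2$, which is impossible. Since the $\lambda_l$ sum to zero, at
most one of them vanishes. The coefficient of each squared velocity component
in (\ref{two}) contains at least two of them, and so is positive. At $s=0$ we
have $a_2=-a_3=\pi$ and $\lambda_1=-2\lambda_2=-2\lambda_3=3/(2\pi^2)$, which
gives
\begin{equation}
\cP_{\rm torus}=\frac{3f^2}{8\pi}\,u^4\left(u_0^2+u_1^2+2u_2^2+2u_3^2\right).
\end{equation}
In particular, no closed geodesic, such as that of Bates and
Montgomery~\cite{bm}, is radiationless. The energy lost per period is a nonzero
multiple of $u^5$.

We give two examples of the total loss, obtained by integrating the leading
power along the geodesic. Let $M_1=4\pi f/e$ be the mass of one monopole. At
large separation $\lambda_1\simeq\lambda_2\simeq-\frac12\lambda_3\simeq
\varrho^{-3}$, and
\begin{equation}
\cP\simeq\frac{2\pi f^2u^4}{3\varrho^4}\left(u_0^2+2u_1^2+2u_2^2+u_3^2\right).
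\label{large}
\end{equation}
Neutral monopoles with a large impact parameter $\varrho_0/m_v$ thus lose the
energy $7\pi M_1u^5/(48\varrho_0^3)$. In a head-on collision, each monopole
having initial speed $v=u/2$, the loss is
\begin{equation}
E_{\rm rad}=\frac{16}3M_1v^5\int_0^\infty ds\,
\left(a_1''^{\,2}+a_2''^{\,2}+a_3''^{\,2}\right). \label{headon}
\end{equation}
The $s$-wave part of this integrand is $\frac13(a_1''+a_2''+a_3'')^2$, as shown
in Appendix A. At large separation it is two thirds of the total.

\section{Larger Gauge Groups}

Let a compact simple gauge group be broken to its maximal torus, with all
fundamental monopole masses held fixed as $\ve\to0$. Facts (a) and (b) carry
over with two changes~\cite{wy}. The long-range fields and their moments take
values in the Cartan subalgebra, which we indicate by an arrow. The electric
charges are $\vec q(v)=\ip{\vec\kappa}v$, and the Killing vectors $\vec\kappa$
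need not be covariantly constant.

The derivations of (\ref{PL}), (\ref{dipole}), (\ref{proj}) and (\ref{Cparts})
used only the field equations, the quaternionic structure and the Abelian form
of the exterior fields. They hold for each Cartan component. The effective
action is therefore (\ref{action}), summed over components, with the
leading-order value $\vec g_s=\vec g$. The motion is again geodesic at order
$\ve^2$, but now
\begin{equation}
\vec C_k=-\frac{d^2\vec Q_k}{dt^2}=-\ip{\nabla_{\dot z}\vec\kappa}{J_k\dot z}
\end{equation}
can be nonzero at that order. It then dominates (\ref{far}), and for arbitrary
magnetic charges and any geodesic
\begin{equation}
\cP=\frac1{4\pi}\sum_k\left|\ip{\nabla_{\dot z}\vec\kappa}{J_k\dot z}\right|^2
+O(\ve^5). \label{general}
\end{equation}
The total emission is isotropic at this order. Photons carry two thirds of it
and Higgs particles one third.

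Equation (\ref{general}) extends the SU(3) calculations of
Ref.~\cite{irwin}.\footnote{Equation (2.6) of Ref.~\cite{irwin} gives the
scalar dipole the same weight $1/6\pi$ as the magnetic dipole. The flux
$\dot\varphi^2$ gives $1/12\pi$, so our overall coefficient differs.} For
SU(2) the displayed term vanishes and (\ref{main}) is the leading one.

\section{Discussion}

We have extended the effective theory of Ref.~\cite{bll} to slowly moving
monopoles with overlapping cores. The spectral curve and the hyperk\"ahler
structure determine the couplings, and the curvature of the moduli space
determines the leading radiation. Three limitations remain.

(i) The results are leading terms of a formal expansion. Error bounds would
require extending estimates like those of Ref.~\cite{stuart} to the wave zone.

(ii) We have not computed the couplings quadratic in the massless fields, or
the conservative terms of order $\dot z^4$ in the Lagrangian. Neither affects
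(\ref{main}), but the latter exert a larger instantaneous force than the
radiation reaction.

(iii) The matching needs an Abelian exterior. It does not apply when a
non-Abelian subgroup is unbroken, where the geodesic approximation itself can
fail~\cite{cgw}.

\appendix

\section{Comparison with point dyons}

For well-separated dyons our formulas must agree with the theory of
Ref.~\cite{bll}. There, sources at ${\bf X}_n$ with velocities ${\bf V}_n$ have
the moments
\begin{gather}
Q_{ik}=\sum_ng_nX_n^{\langle i}X_n^{k\rangle},\qquad
{\bf P}=\sum_n\left(q_n{\bf X}_n-\tfrac12g_n{\bf X}_n\times{\bf V}_n\right),
\nonumber\\
g_s=\sum_n\left[\sqrt{g_n^2+q_n^2}\sqrt{1-V_n^2}
+\frac{g_n}6\frac{d^2}{dt^2}X_n^2\right]. \label{point}
\end{gather}
The last term is the retardation correction to the $s$-wave. We make three
comparisons, in units $m_v=1$.

{\it One dyon.} Here $\ip{\xi_j}{J_j\dot z}=2MX_jV_j$ and
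$\ip{\dot z}{\dot z}=M(V^2+q^2/g^2)$. Both (\ref{gs}) and (\ref{point}) give
$g_s=g+q^2/2g-gV^2/6$.

{\it Head-on motion.} Up to exponentially small terms, $a_1=a_2=\varrho
\sqrt{1-2/\varrho}$, $a_3=-2/\sqrt{1-2/\varrho}$ and
$\dot\varrho^2=u^2\varrho/(\varrho-2)$. For all $\varrho$, symmetry makes the
matrix $\ip{\xi_i}{J_k\dot z}$ diagonal, with entries $\pm\mu u_0a_i$. The
signs are fixed by its traceless part. At large $\varrho$ we have
$f(Q_{33}-Q_{11})=f(Q_{33}-Q_{22})=\mu\varrho^2$ and
$\varrho\dot\varrho=u_0(a_1-a_3)$, so (\ref{W}) requires three plus signs. Thus
\[
\cR_{ik}=-\mu u_0^3\,{\rm diag}(a_1'',a_2'',a_3''),
\]
which gives the $s$-wave part quoted after (\ref{headon}). Since $\mu/f=g/4$,
Eq.~(\ref{gs}) at large $\varrho$ becomes
\begin{equation}
g_s-g=\frac{gu^2}4\left[\frac12-\frac13(a_1'+a_2'+a_3')\right]
=-\frac{gu^2}{24}\,\frac{\varrho^2}{(\varrho-2)^2}.
\end{equation}
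Equation (\ref{point}) gives $g(2\varrho\ddot\varrho-\dot\varrho^2)/24$ with
$\ddot\varrho=-u^2/(\varrho-2)^2$. The two expressions agree to all orders in
$1/\varrho$.

{\it A distant encounter.} For neutral monopoles the relative Lagrangian is
$\frac12\mu(1-2/\varrho)\dot{\boldsymbol\varrho}^2$. To leading order in
$1/\varrho$ it gives $\ddot{\boldsymbol\varrho}
=(u^2\hat{\boldsymbol\varrho}-2\dot\varrho\,\dot{\boldsymbol\varrho})/\varrho^2$.
Let $\theta$ be the angle between ${\boldsymbol\varrho}$ and
$\dot{\boldsymbol\varrho}$. In units of $\mu^2u^6/(f^2\varrho^4)$, the moments
(\ref{point}) give
\begin{align}
3\dot g_s^2&=\tfrac43\cos^2\theta\,(1-3\sin^2\theta)^2,\nonumber\\
2\ddot P_j\ddot P_j&=2\sin^2\theta\,(1-3\cos^2\theta)^2,\\
\tfrac14\dddot Q_{ik}\dddot Q_{ik}&=2\sin^2\theta\,(1-3\cos^2\theta)^2
+\cos^2\theta\left(\tfrac23-4\sin^2\theta+24\sin^4\theta\right).\nonumber
\end{align}
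The sum is $2\cos^2\theta+4\sin^2\theta$. Inserted in (\ref{split}), it
reproduces the result (\ref{large}) that we obtained from the curvature.

\section{Size of the head-on integral}

We add a rough hand evaluation of (\ref{headon}), on which none of the results
above depends. Write the integral as $\int F\,d\varrho$ and its $s$-wave part
as $\int F_0\,d\varrho$. Equations (\ref{AH}), (\ref{ell}) and (\ref{lambda}),
with standard values of $\sK$ and $\sE$, give
\[
\begin{array}{c|cccccccc}
\alpha&0^\circ&45^\circ&60^\circ&70^\circ&75^\circ&80^\circ&85^\circ&88^\circ\\
\hline
\varrho&3.14&3.71&4.31&5.01&5.54&6.31&7.66&9.49\\
F&0.114&0.118&0.123&0.101&0.074&0.039&0.010&0.001\\
F_0&0&0.004&0.010&0.012&0.010&0.007&0.003&0.001
\end{array}
\]
The trapezoidal rule, with the small $\varrho^{-4}$ tails added, gives about
$0.35$ and $0.04$. Thus $E_{\rm rad}$ is roughly $1.85\,M_1v^5$, of which about
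a tenth is $s$-wave. The quadrupole part is about $21v^5$ in units where
$M_1=4\pi$. The value of Ref.~\cite{ms}, as quoted in Ref.~\cite{irwin}, is
about $17v^5$. We have not traced the origin of this difference.

\begin{thebibliography}{99}
\bibitem{manton} N. S. Manton, Phys. Lett. B {\bf 110}, 54 (1982).
\bibitem{ah} M. F. Atiyah and N. J. Hitchin, {\it The Geometry and Dynamics of
Magnetic Monopoles} (Princeton University Press, 1988).
\bibitem{stuart} D. Stuart, Commun. Math. Phys. {\bf 166}, 149 (1994).
\bibitem{sim} M. Bachmaier, G. Dvali, J. Seitz and J. S. Valbuena-Berm\'udez,
Phys. Rev. D {\bf 111}, 075014 (2025), arXiv:2502.01756.
\bibitem{bll} D. Bak, C. Lee and K. Lee, {\it Dynamics of BPS Dyons: Effective
Field Theory Approach}, hep-th/9708149.
\bibitem{ms} N. S. Manton and T. M. Samols, Phys. Lett. B {\bf 215}, 559 (1988).
\bibitem{irwin} P. Irwin, {\it Radiation from SU(3) monopole scattering},
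hep-th/0004054.
\bibitem{hurtubise} J. Hurtubise, Commun. Math. Phys. {\bf 97}, 381 (1985).
\bibitem{hn} D. Harland and D. Nogradi, {\it On the charge density and
asymptotic tail of a monopole}, arXiv:1508.03232.
\bibitem{wy} E. J. Weinberg and P. Yi, Phys. Rep. {\bf 438}, 65 (2007),
hep-th/0609055.
\bibitem{hh} A. Haydys, J. Geom. Phys. {\bf 58}, 293 (2008); N. J. Hitchin,
{\it The hyperholomorphic line bundle}, arXiv:1306.4241.
\bibitem{ross} A. Ross, Phys. Rev. D {\bf 85}, 125033 (2012).
\bibitem{gm} G. W. Gibbons and N. S. Manton, Nucl. Phys. B {\bf 274}, 183 (1986).
\bibitem{tw} C.-J. Tsai and M.-T. Wang, {\it Global uniqueness of the minimal
sphere in the Atiyah-Hitchin manifold}, arXiv:1804.08201.
\bibitem{bm} L. Bates and R. Montgomery, Commun. Math. Phys. {\bf 118}, 635
(1988).
\bibitem{cgw} X. Chen, H. Guo and E. J. Weinberg, {\it Massless monopoles and
the moduli space approximation}, hep-th/0108029.
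\end{thebibliography}

\end{document}
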